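# Uniform analyticity of Allen–Cahn transition layers and their law of motion to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen and Wang proved that nodal sets of the parabolic Allen–Cahn equation with entropy below $2\alpha-\delta$ and bounded curvature are uniformly $C^{2,\theta}$. We prove that they are real analytic in space, uniformly in $\varepsilon$, with bounds on all space-time derivatives up to the final time. The curvature bound can be replaced by flatness in the Hausdorff sense. The nodal set solves mean curvature flow with an error $O(\varepsilon^2)$ in every $C^k$ norm, and this rate is sharp. Its velocity and the transition profile have universal expansions to all orders.

## 1. Introduction

We consider smooth solutions of
$$u_t=\Delta u-\varepsilon^{-2}W'(u),\qquad W(u)=\tfrac12(1-u^2)^2, \tag{1.1}$$
with $x=(y,z)\in\mathbb R^n\times\mathbb R$ and $n\ge1$. The normalization $\frac14(1-u^2)^2$ differs only by a rescaling of $\varepsilon$. Put $g=\tanh$, $\alpha=\int g'^2=4/3$, and
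$$e=\tfrac\varepsilon2|\nabla u|^2+\tfrac1\varepsilon W(u),\qquad \xi=\tfrac\varepsilon2|\nabla u|^2-\tfrac1\varepsilon W(u),\qquad \mu_t=e\,dx,\qquad \Gamma_t=\{u(\cdot,t)=0\}.$$
The entropy of a measure is
$$\operatorname{Ent}\mu=\sup_{x_0,\,s>0}\int G_s(x-x_0)\,d\mu,\qquad G_s(x)=(4\pi s)^{-n/2}e^{-|x|^2/4s}.$$
We write $P_r=B_r^{n+1}\times(-r^2,0]$ and $Q_r=B^n_r\times(-r^2,0]$. In the order $|\beta|$ of a space-time derivative $\partial^\beta$, each time derivative counts twice. On $\Gamma_t$ let $\nu=\nabla u/|\nabla u|$, $A=\nabla\nu$, $H=\operatorname{tr}A$, and let $V$ be the normal velocity. Mean curvature flow is $V=-H$.

### Previous results

Nguyen and Wang [NW1, Theorem 1.1] assume $\operatorname{Ent}\mu_t<2\alpha-\delta$ and a bound on the enhanced second fundamental form $\nabla(\nabla u/|\nabla u|)$. They obtain uniform interior $C^{2,\theta}$ estimates for $\Gamma_t$, with $V+H=O(\varepsilon^{1-\theta})$ in $C^\theta$. In [NW2] they obtain $C^{2,\theta}$ estimates without a curvature bound, assuming $\xi\le0$ and an energy ratio close to $\alpha$ in a cylinder extending both backward and forward in time. These are the strongest local estimates for (1.1) that I know of.

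In the elliptic case, K. Wang [W] proved an Allard-type theorem. The uniform estimates of Wang–Wei [WW], Chodosh–Mantoulidis [CM] and Dey–Du–Parise–Sarnataro [DDPS] are also $C^{2,\theta}$ estimates. They allow several stable layers, which we do not treat.

Expansions to arbitrary order are classical for specially prepared solutions [dMS]. For generic initial data, Alfaro and Matano [AM] justified the leading term of the profile and left the higher terms open.

### New results

**Theorem A.** Given $n$, $\delta>0$ and $S\ge0$, there are $\eta,\varepsilon_0,c,C>0$ with the following property. Let $u$ solve (1.1) in $P_1$, with $\varepsilon\le\varepsilon_0$ and $u(0,0)=0$. Suppose that for each $t\in(-1,0]$ we have $\operatorname{Ent}(\mu_t\llcorner B_1)\le2\alpha-\delta$ and at least one of the following:

- (a) $\Gamma_t$ lies within distance $\eta$ of a hyperplane, which may depend on $t$;
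- (b) $\Gamma_t$ is a smooth hypersurface with $|A|\le1$;
- (c) $\operatorname{Ent}(\mu_t\llcorner B_1)\le(1+\eta)\alpha$.

Then, after an orthogonal change of coordinates, for every $|s_0|\le S$ the set $\{u=g(s_0)\}\cap\{(y,t)\in Q_c,\ |z|<c\}$ is a graph $z=f(y,t)$ on which $u_z>0$, and
$$\sup_{Q_c}|\partial^\beta f|\le C^{|\beta|+1}\,|\beta|!\qquad\text{for every }\beta. \tag{1.2}$$

Thus the layers are uniformly analytic in space and of Gevrey class 2 in time. We assume neither $|u|\le1$ nor $\xi\le0$, and nothing after time $0$.

A *curvature invariant* is a universal linear combination of complete contractions of tensor products of $A,\nabla A,\nabla^2A,\dots$.

**Theorem B.** Under the same hypotheses there is $c'>0$, independent of $u$ and $\varepsilon$, such that for $(x,t)\in P_{c'}$ with $x\in\Gamma_t$, for $|\varepsilon s|\le c'$, and for every $N$,
$$V=-H+\sum_{j=1}^N\varepsilon^{2j}F_j+O(\varepsilon^{2N+2}),\qquad u(x+\varepsilon s\nu,t)=g(s)+\sum_{j=2}^N\varepsilon^jv_j+O(\varepsilon^{N+1}).$$
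Each $F_j$ is a curvature invariant. Each $v_j$ is a finite sum of curvature invariants times universal Schwartz functions of $s$. The error bounds hold in every $C^k$ norm, with constants independent of $u$ and $\varepsilon$. In particular,
$$V=-H-\frac{\pi^2-6}{12}\,\varepsilon^2\operatorname{tr}A^3+O(\varepsilon^4). \tag{1.3}$$

**Corollary C.** Let $u_j$ solve (1.1) in $\Omega\times(T_0,T_1]$ with $\varepsilon_j\to0$. Assume one of the following, where $\Sigma_t$ denotes a smooth family of properly embedded hypersurfaces:

1. $\operatorname{Ent}\mu^j_t\le2\alpha-\delta$, and the $\Gamma^j_t$ are smooth with locally uniformly bounded curvature.
2. $\operatorname{Ent}\mu^j_t\le2\alpha-\delta$, and the nodal sets accumulate in space-time only on $\bigcup_t\Sigma_t\times\{t\}$.
3. The $\mu^j_t$ are locally uniformly bounded, and $\mu^j_t\to\alpha\mathcal H^n\llcorner\Sigma_t$ for every $t$.

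Then a subsequence of the nodal sets converges in $C^\infty_{\rm loc}$, with multiplicity one, to a (possibly empty) mean curvature flow. The conclusions of Theorems A and B hold locally uniformly for large $j$.

Case 1 contains [NW1, Theorem 1.1]. Case 2 upgrades Hausdorff convergence to smooth convergence. Section 6 applies case 3 to generic initial data. It also shows that the rate $\varepsilon^2$, the factorial growth of spatial derivatives, and the condition $\delta>0$ are sharp.

### Method

Section 3 improves flatness down to scale $\varepsilon$. Using a weighted monotonicity formula for this purpose is an idea of De Philippis–Gasparetto–Schulze [DGS]. Here two quadratic weights give an approximate mean value formula for the height of the layer.

Section 4 splits the equation into a normal part and a tangential part, as in [WW, NW1]. The main new point is a choice of unknowns for which the system is polynomial, loses no derivatives, and has no negative powers of $\varepsilon$. The nested-domain method of Morrey–Nirenberg [MN] then applies uniformly in $\varepsilon$. The term $\operatorname{tr}A^3$ in (1.3) is known from the construction of special stationary solutions in [dPKW].

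Besides standard parabolic and Sobolev estimates, we use the following theorem.

**Integrality theorem** (Ilmanen [I], Tonegawa [T]). *Let $u_j$ solve (1.1) in $\Omega\times(T_0,T_1)$ with $\varepsilon_j\to0$. Suppose $u_j$, $\mu^j_t$ and $\varepsilon_j(\partial_tu_j)^2dx\,dt$ are locally uniformly bounded. Then, along a subsequence, $\mu_t^j\to\mu_t$ for every $t$, and $\alpha^{-1}\mu_t$ is integer $n$-rectifiable for almost every $t$.*

The first bound is automatic by Lemma 2.1 below. The third follows from the second, because $\frac d{dt}\int\zeta^2d\mu_t\le-\frac12\int\varepsilon\zeta^2u_t^2+C\int|\nabla\zeta|^2d\mu_t$.

## 2. Monotonicity and reduction to entropy close to $\alpha$

Let $D_\rho=B_\rho\times(-\rho,0]$ and $Z=\{|u|\le3/4\}$.

**Lemma 2.1.** Let $\varepsilon=1$.

(i) If $u$ is a solution in $P_R$ with $R$ large, then in $P_{R/2}$ we have $|\partial^\beta u|\le C_\beta$, $|u|\le1+Ce^{-cR}$ and $\xi\le Ce^{-cR}$.

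(ii) If $u$ is a solution with $|u|\ge3/4$ in $D_\rho$, $\rho\ge4$, then $|\partial^\beta(1-|u|)|\le C_\beta e^{-c\rho}$ at the origin.

*Proof.* The function $C(1+(1-|x|^2)^{-1}+(1+t)^{-1/2})$ is a supersolution in $P_1$ for large $C$. Its translates bound $|u|$ at distance one from the parabolic boundary. Interior estimates then bound the derivatives.

For small $\theta>0$ put
$$\psi=e^{-\theta\rho/\sqrt{n+1}}\Big(e^{-\theta t}+\sum_i\cosh\theta x_i\Big).$$
Then $|\nabla\psi|,|\psi_t-\Delta\psi|\le\theta\psi$ and $\psi(0)\le Ce^{-c\rho}$, while $\psi\ge\frac12$ on the parabolic boundary of $D_\rho$. The function $(|u|-1)_+$, and in case (ii) also $|1-|u||$, is a subsolution of $\partial_t-\Delta+2$. Comparison with $C\psi$ on a slightly smaller box, followed by linear interior estimates, proves everything except the bound on $\xi$. The bounds obtained in (i) hold in $P_{3R/4}$.

For $\xi$ we refine the maximum principle argument of [I, HT]. Where $w:=|\nabla u|\ne0$,
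$$(\partial_t-\Delta)\xi=W'^2-|\nabla^2u|^2\le-w^{-2}\big(2W'\nabla u\cdot\nabla\xi+|\nabla\xi|^2\big). \tag{2.1}$$
Center $D_\rho$, with $\rho=R/8$, at a point of $P_{R/2}$. Choose $0<\kappa\le Ce^{-cR}$ so that $b=1+\kappa-u^2>0$ on $D_{\rho+1}$. Since $b$ is positive with bounded Hessian, $|\nabla b|^2\le Cb$. Hence $\xi\le C_0b$ on $D_\rho$.

Put $a=2\kappa+4C_0\psi$. We claim $\xi<ab$, which proves (i). This holds on the parabolic boundary. At a first contact point, write $v=1-u^2=b-\kappa$, so that $w^2=v^2+2ab$. Substituting $\nabla\xi=\nabla(ab)$ and $(\partial_t-\Delta)(\xi-ab)\ge0$ in (2.1) gives
$$0\ge a\big(2w^2+4u^2(v+a)\big)+b(a_t-\Delta a)+4u\,\nabla u\cdot\nabla a\,\Big(1-\frac{(v+a)b}{w^2}\Big).$$
Since $|v|\le w$ and $2ab\le w^2$, it follows that
$$2w^2+4u^2(v+a)\le C\theta(b+w)\le C\theta(a+b).$$
But $v+a\ge b+a/2$, and $w^2\ge\frac14+a$ if $u^2\le\frac12$. So the left side is at least $(a+b)/4$. This is a contradiction for small $\theta$. ∎

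Let $T=eI-\varepsilon\nabla u\otimes\nabla u$. For $X_0=(x_0,t_0)$ let $\Psi=\Psi_{X_0}=G_{t_0-t}(x-x_0)$. We have
$$T\ge-\xi I,\qquad\operatorname{div}T=-\varepsilon u_t\nabla u,\qquad e_t=\operatorname{div}(\varepsilon u_t\nabla u)-\varepsilon u_t^2.$$
For $0\le\omega\in C_c^2(\mathbb R^{n+1})$ these identities give the weighted monotonicity formula (cf. [I, NW2])
$$\frac d{dt}\int\omega\Psi\,d\mu_t=\int\Psi\Big[-\varepsilon\omega\Big(u_t+\frac{\nabla u\cdot\nabla\Psi}{\Psi}\Big)^2+\frac{\omega\,\xi}{2(t_0-t)}-T:\nabla^2\omega\Big]dx. \tag{2.2}$$

Suppose $u$ is a solution in $P_R$, with $R/\varepsilon$ large and $\mu_t(B_R)\le\Lambda R^n$. Take $\omega$ to be a cutoff between $B_{R/4}$ and $B_{R/2}$. If $|x_0|\le R/8$, then $\Psi\le CR^{-n}$ on $\operatorname{spt}\nabla\omega$. So for $-R^2/4<t_1<t_2\le0$ and $t_2<t_0$, Lemma 2.1 gives
$$\int_{B_{R/4}}\Psi\,d\mu_{t_2}\le\int_{B_{R/2}}\Psi\,d\mu_{t_1}+C\Lambda\frac{t_2-t_1}{R^2}+Ce^{-cR/\varepsilon}. \tag{2.3}$$

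We say that $u$ *satisfies $(E_\tau)$ in $P_r$* if it solves (1.1) there and $\operatorname{Ent}(\mu_t\llcorner B_r)\le(1+\tau)\alpha$ for $-r^2<t\le0$.

**Lemma 2.2.** Given $\Lambda$ and $\tau\in(0,1)$, for every sufficiently small $a>0$ there are $r,\varepsilon_1>0$ with the following property. Let $u$ solve (1.1) in $P_1$ with $\varepsilon\le\varepsilon_1$ and $\mu_t(B_1)\le\Lambda$. Suppose that for some $t_1\in[-2a^2,-a^2]$,
$$\int_{B_{1/2}}G_s(x-x_0)\,d\mu_{t_1}\le(1+\tau/2)\alpha\qquad\text{for } |x_0|\le\tfrac18,\ \ \tfrac12a^2\le s\le3a^2. \tag{2.4}$$
Then $u$ satisfies $(E_\tau)$ in $P_r$.

*Proof.* By (2.3), $\int_{B_{1/4}}G_s(x-x_0)\,d\mu_t\le(1+\tau)\alpha$ for $|x_0|\le\frac18$, $s\le a^2$ and $t>-a^2/2$. In particular $\mu_t(B_r)\le Cr^n$ for $r\le a$. For the measure $\mu_t\llcorner B_r$, this controls the scales $s\ge a^2$ once $r/a$ is small. Centers outside $\overline B_r$ can be projected onto $\overline B_r$, which only increases the integral. ∎

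**Proposition 2.3.** Given $\delta,\tau>0$, there are $\eta,r>0$ such that the hypotheses of Theorem A, with $\varepsilon\le\eta$, imply $(E_\tau)$ in $P_r$.

*Proof.* Dilate by $\eta^{-1/2}$. The entropy bound gives $\mu_t(B_1)\le\Lambda(n)$. Fix $a$ as in Lemma 2.2. It suffices to show that, for small $\eta$, (2.4) holds for some $t_1$.

Otherwise take counterexamples with $\eta_j\to0$. Their domains exhaust $\{t\le0\}$ and their parameters $\varepsilon_j$ tend to zero. By the integrality theorem and Fatou's lemma, we can fix $t_1\in[-2a^2,-a^2]$ and a subsequence such that, at time $t_1$:

- $\mu^j_{t_1}\to\mu$, where $\alpha^{-1}\mu$ is integer rectifiable and $\operatorname{Ent}\mu\le2\alpha-\delta$;
- $\varepsilon_j(\partial_tu_j)^2$ is bounded in $L^1_{\rm loc}$;
- the nodal sets converge locally to a closed set $\Gamma$, possibly empty;
- the same alternative (a), (b) or (c) holds for all $j$.

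We show $\operatorname{Ent}\mu\le\alpha$, which gives (2.4) for large $j$, a contradiction. In case (c) this is immediate.

Consider a ball disjoint from $\Gamma$ on which, say, $u_j>0$. Test the equation with $\varepsilon_j\zeta^2(u_j-1)$ and use $W'(u_j)(u_j-1)\ge0$. This gives $\int\varepsilon_j\zeta^2|\nabla u_j|^2\to0$. Therefore $T_j\to\mu I$ and $\operatorname{div}T_j\to0$ in the ball. So $\mu$ is a constant multiple of Lebesgue measure there, and by rectifiability it vanishes there. Thus $\operatorname{spt}\mu\subset\Gamma$.

In case (a), $\Gamma$ lies in a hyperplane. In case (b), the curvatures tend to zero, so every point of $\Gamma$ lies on a hyperplane $\Pi\subset\Gamma$ which is a $C^1_{\rm loc}$ limit of pieces of the nodal sets. Since $|\nabla u_j|\le C/\varepsilon_j$, an $\varepsilon_j$-ball about a nodal point carries energy at least $c\varepsilon_j^n$. Hence $\mu\ge c\mathcal H^n\llcorner\Pi$, and by integrality $\mu\ge\alpha\mathcal H^n\llcorner\Pi$. Two distinct such hyperplanes would force $\operatorname{Ent}\mu\ge2\alpha$.

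In both cases $\mu$ is supported in one hyperplane. The density of $\alpha^{-1}\mu$ is an integer less than $2$, so $\operatorname{Ent}\mu\le\alpha$. ∎

## 3. Flatness down to scale $\varepsilon$

In this section $\varepsilon=1$.

**Lemma 3.1.** For $\tau\in(0,1)$ there is $K$ such that, if $(E_1)$ holds in $P_{2K}$ and $0\in Z$, then $\int_{B_K}G_s\,d\mu_{-s}\ge(1-\tau)\alpha$ for some $s\in[1,K]$.

*Proof.* Otherwise let $K\to\infty$. Lemma 2.1 gives a limiting solution on $\mathbb R^{n+1}\times(-\infty,0]$ with $0\in Z$, $\xi\le0$, entropy at most $2\alpha$, and $\int G_s\,d\mu_{-s}\le(1-\tau)\alpha$ for all $s\ge1$.

By (2.3) with $R\to\infty$, $\int\Psi_X\,d\mu_t$ is nonincreasing in $t$ for every $X\in\mathbb R^{n+1}\times\mathbb R$. Its limit $\Theta$ as $t\to-\infty$ does not depend on $X$, because $\mu_t(B_r)\le Cr^n$. Hence $0<\operatorname{Ent}\mu_t\le\Theta\le(1-\tau)\alpha$.

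A parabolic blow-down has limit measures $\bar\mu_t$ with $\int\Psi_0\,d\bar\mu_t=\Theta>0$ and $\operatorname{Ent}\bar\mu_t\le\Theta<\alpha$. For almost every $t$, the nonzero measure $\alpha^{-1}\bar\mu_t$ is integer rectifiable. Looking at a point with an approximate tangent plane gives $\operatorname{Ent}\bar\mu_t\ge\alpha$, a contradiction. ∎

**Lemma 3.2.** For $\eta>0$ there are $\tau,\vartheta,R_0>0$ such that, if $(E_\tau)$ holds in $P_R$, $R\ge R_0$ and $0\in Z$, then $Z\cap P_{\vartheta R}\subset\{|x\cdot\nu|\le\eta\vartheta R\}$ for some unit vector $\nu$.

*Proof.* Put $\rho=\sqrt\tau R$ and $F(X)=\int_{B_R}\Psi_X\,d\mu_{-\rho^2}$. For $t\ge-\rho^2/2$ we have $F\le(1+\tau)\alpha$ and $|\partial^\beta F|\le C_\beta\rho^{-|\beta|}$. By Lemma 3.1 and (2.3), $F\ge(1-C\tau)\alpha$ on $Z\cap P_{\rho/2}$. These points are almost maxima of $F$, so Taylor's formula gives
$$\rho|\nabla F|+\rho^2|F_t|\le C\sqrt\tau\qquad\text{on }Z\cap P_{\rho/2}.$$
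Also $F_t-\Delta F=F/(2(t+\rho^2))$. Hence $\nabla^2F(0)$ has a unit eigenvector $\nu$ with eigenvalue at most $-c\rho^{-2}$. Let $r=\tau^{1/4}\rho$. Expanding $\partial_\nu F$ about the origin gives
$$|x\cdot\nu|\le C(\sqrt\tau\rho+r^2/\rho)\le C\tau^{1/4}r\qquad\text{on }Z\cap P_r.$$
Take $\tau$ small and $\vartheta=\tau^{3/4}$. ∎

**Lemma 3.3.** There are $\theta,\tau_0,\eta_0\in(0,1)$ and $h_0,C$, depending only on $n$, with the following property. Suppose $(E_{\tau_0})$ holds in $P_r$, $0\in Z$, and $Z\cap P_r\subset\{|x\cdot\nu|\le h\}$ with $h_0\le h\le\eta_0r$. Then there is a unit vector $\nu'$ with
$$|\nu'-\nu|\le Ch/r,\qquad Z\cap P_{\theta r}\subset\{|x\cdot\nu'|\le\theta h/2\}.$$

*Proof.* Write $z=x\cdot\nu$. For a small $\sigma$ chosen below, put
$$\theta=\sigma^3,\qquad M=\sigma^{-4},\qquad\tau_0=\sigma^8,\qquad h_0=MK,$$
where $K=K(\tau_0)$ comes from Lemma 3.1. In the estimates that follow, $C$ is independent of $\sigma$. Taking $\eta_0$ small makes $r$ as large as we need.

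By Lemma 2.1(ii), $e\le Ce^{-c|z|}$ in $P_{r/2}\cap\{|z|\ge2h\}$. Together with the entropy bound, this gives
$$\int_{B_{r/2}}z^2G_s(x-x_0)\,d\mu_t\le Ch^2\qquad\text{for all }x_0,\ s>0,\ t>-r^2/4. \tag{3.1}$$
Let $\zeta$ be a cutoff between $B_{r/4}$ and $B_{r/2}$. Put $t_1=-\sigma^2r^2$ and
$$\Phi(X)=\alpha^{-1}\int\zeta^2z\,\Psi_X\,d\mu_{t_1}.$$
By (3.1), $|\partial^\beta\Phi|\le C_\beta h(\sigma r)^{-|\beta|}$ on $P_{\sigma r/2}$.

Fix $X_0\in Z\cap P_{\sigma r/2}$, with height $z_0$. We apply (2.2) with $\omega=\zeta^2\ell^2$, where $\ell=Mh\pm z$. The form $T^+=T+\xi_+I$ is nonnegative, so Cauchy–Schwarz gives
$$T^+:\nabla^2\omega=2\zeta^2T^+(\nabla\ell,\nabla\ell)+8\zeta\ell\,T^+(\nabla\ell,\nabla\zeta)+\ell^2T^+:\nabla^2\zeta^2\ge-Cr^{-2}\ell^2e\,\mathbf 1_{B_{r/2}\setminus B_{r/4}}.$$
On this annulus, $\Psi_{X_0}\le Ce^{-c/\sigma^2}G_{2(t_0-t)}(x-x_0)$ for $t\ge t_1$. The terms containing $\xi_+$ are exponentially small in $r$. Using (3.1), we obtain for $t_1<t<t_0$
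$$\int\omega\Psi_{X_0}d\mu_t\le\int\omega\Psi_{X_0}d\mu_{t_1}+Ch^2\le(1+\tau_0)\alpha M^2h^2\pm2\alpha Mh\,\Phi(X_0)+Ch^2.$$
At the time supplied by Lemma 3.1 for the point $X_0$, the left side is at least
$$(1-\tau_0)\alpha\,(M^2h^2\pm2Mhz_0-2MhK).$$
Since $\tau_0M^2=1$ and $MK\le h$, the two choices of sign give the mean value formula
$$|z_0-\Phi(X_0)|\le C\sigma^4h.$$

Apply this at $0$ and at $X_0\in Z\cap P_{\theta r}$, and expand $\Phi$. The result is
$$|x_0\cdot(\nu-\nabla\Phi(0))|\le C\sigma^4h+C(\theta/\sigma)^2h\le C\sigma\,\theta h.$$
Fix $\sigma$ so that $C\sigma\le\frac14$. Then choose $\eta_0$ so that $|\nabla\Phi(0)|\le Ch/(\sigma r)\le\frac12$, and normalize $\nu-\nabla\Phi(0)$ to obtain $\nu'$. ∎

The next lemma is a variant for ancient solutions of a theorem of Berestycki–Hamel [BH], proved by their sliding method.

**Lemma 3.4.** Let $v$ be a solution on $\mathbb R^{n+1}\times(-\infty,0]$ with $Z\neq\emptyset$ and $|v|\ge3/4$ for $|z|\ge h$. Then $v=\pm g(z-z_0)$ for some $z_0$.

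*Proof.* We may assume $h\ge1$. By Lemma 2.1, $|v|\le1$.

Let $v_1,v_2$ be ancient solutions with $v_1\ge3/4$ for $z\ge h$ and $v_2\le-3/4$ for $z\le-h$. Write $v_1^a=v_1(y,z+a,t)$. If $v_1^a\ge v_2$ on the slab $-h\le z\le h-a$, then this inequality holds everywhere. Indeed, $W''>1$ outside $(-\frac34,\frac34)$, so $(v_2-v_1^a)_+$ is a bounded ancient subsolution of $\partial_t-\Delta+1$, and therefore vanishes.

In particular $v_1^a\ge v_2$ for $a>2h$. Let $(a_*,\infty)$ be the maximal interval on which this holds. If $a_*$ is finite, then $v_1^{a_*}-v_2$ has infimum zero on $-h\le z\le h-a_*+1$, since otherwise $a_*$ could be decreased. Translate in $(y,t)$ along a minimizing sequence and pass to the limit. By the strong maximum principle, the limits satisfy $\bar v_1^{a_*}=\bar v_2$ for all sufficiently negative times.

Assume, after changing sign, that $v\ge3/4$ for $z\ge h$. Suppose that also $v\ge3/4$ for $z\le-h$, and take $v_1=v$, $v_2=g(z)$. Equality of the limits is impossible, so $a_*=-\infty$ and $v\equiv1$. This contradicts $Z\ne\emptyset$.

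Hence $v\le-3/4$ for $z\le-h$. Take $v_1=v$ and let $v_2$ be any translate of $v$ in $(y,t)$. If $a_*>0$, then $\bar v_1$ has a period with nonzero $z$-component, which contradicts its signs at $z=\pm\infty$. So $v\ge v_2$ for every such translate, and $v$ depends only on $z$. It solves $v''=W'(v)$ with limits $\pm1$, so it is a translate of $g$. ∎

**Proposition 3.5.** Given $\eta>0$ and $S\geq0$, there are $\tau,\vartheta,R_0>0$ with the following property. Suppose $(E_\tau)$ holds in $P_R$, $R\ge R_0$ and $u(0)=0$. Put $r=\vartheta R$. After an orthogonal change of coordinates, for each $|s_0|\le S$ the level set $\{u=g(s_0)\}$ in $\overline Q_r\times\{|z|\le2r\}$ is a smooth graph $z=f(y,t)$, on which $u_z>0$. Moreover, $f$ and $\varphi=u(y,f+s-s_0,t)-g(s)$ satisfy
$$\frac{|f|}r+|\nabla f|+|\nabla^2f|+|f_t|\le\eta,\qquad|\partial^\beta\partial_s^l\varphi|\le\eta e^{-c|s|}\quad(|\beta|+l\le3,\ |s|\le r),$$
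where $c=c(n)>0$.

*Proof.* Let $\eta_j\to0$, and take $\tau_j\to0$ and $\vartheta_j$ from Lemma 3.2. If the proposition fails, there are counterexamples $u_j$ for $\tau=\tau_j$ and $\vartheta=\vartheta_j/32$, with $R_j$ as large as we wish. Put $r_j=\vartheta_jR_j$. We may assume $\eta_jr_j\to\infty$ and $Z\cap P_{r_j}\subset\{|z|\le\eta_jr_j\}$.

At any $X_j\in Z\cap P_{r_j/2}$, iterate Lemma 3.3 from $(h,r)=(2\eta_jr_j,r_j/2)$ until $h<h_0$. The ratio $h/r$ halves at each step, so the total tilt is $O(\eta_j)$. The final radius is at least $\theta h_0/(8\eta_j)$, which tends to infinity. Lemma 3.4 therefore shows:

$(*)$ Every subsequential $C^\infty_{\rm loc}$ limit of $u_j(X_j+\cdot)$ has the form $\pm g(z-z_0)$.

Consequently the nodal set in $Q_{r_j/8}\times\{|z|\le r_j/4\}$ is a finite covering of the convex set $Q_{r_j/8}$. It is thus a nonempty finite union of graphs, and by $(*)$ their mutual distances tend to infinity. If there were two graphs, each vertical segment $|z|\le2\eta_jr_j$ would carry energy at least $2\alpha-o(1)$. Testing with $G_s$, $s=\eta_jr_j^2$, would contradict $(E_{\tau_j})$. So there is one graph $f^0$. After a reflection, $u_j>0$ above it.

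By $(*)$, each derivative of $f^0$ of positive order tends to zero uniformly, and $Z$ lies within vertical distance $2$ of the graph. Over $\overline Q_{r_j/32}$, Lemma 2.1(ii) now bounds $1-|u_j|$ and its derivatives by $C_\beta e^{-c|z-f^0|}$ for $|z|\le r_j/16$. Thus the level sets with $|s_0|\le S$ lie at bounded distance from $f^0$, and $(*)$ describes them as well. We use $(*)$ for bounded $s$, and the exponential bound with a smaller $c$ for large $s$. This gives all the conclusions for large $j$, a contradiction. ∎

## 4. Analytic estimates: proof of Theorem A

Apply Propositions 2.3 and 3.5, and rescale by a factor independent of $\varepsilon$. We are then in the following situation, with $\eta$ and $\varepsilon$ as small as we wish. The level set $\{u=g(s_0)\}$ is the graph of $f$ over $\overline Q_1$. With
$$U(y,s,t)=u(y,f+\varepsilon(s-s_0),t),\qquad\varphi=U-g,$$
we have $\varphi|_{s=s_0}=0$ and
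$$|f|+|\nabla f|+\varepsilon|\nabla^2f|+\varepsilon|f_t|\le\eta,\qquad\varepsilon^{|\beta|}|\partial^\beta\partial_s^l\varphi|\le\eta e^{-c|s|}\quad(|\beta|+l\le3,\ |s|\le1/\varepsilon). \tag{4.1}$$
In this section $\nabla$, $\Delta$ and $\partial^\beta$ act in $(y,t)$ only, and $\Box=\partial_t-\Delta$. Constants are independent of $\varepsilon$ and $\eta$.

### 4.1. A polynomial system

Put $p=\nabla f$, $q=\Box f$ and $\lambda=\varepsilon q$. Equation (1.1) becomes
$$\varepsilon^2\Box U+2\varepsilon p\cdot\nabla U_s-(1+|p|^2)U_{ss}+W'(U)=\lambda U_s. \tag{4.2}$$
With $L=-\partial_s^2+W''(g)$, this reads
$$(\varepsilon^2\Box+L)\varphi-\lambda g'=\lambda\varphi_s-2p\cdot\varepsilon\nabla\varphi_s+|p|^2(g''+\varphi_{ss})-6g\varphi^2-2\varphi^3. \tag{4.3}$$

Fix $\chi_0\in C_c^\infty(-\frac12,\frac12)$ with $0\le\chi_0\le1$ and $\chi_0=1$ near $0$. Put $\chi(s)=\chi_0(\varepsilon s)$ and
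$$m=\int\chi U_s^2\,ds,\qquad m_0=\int\chi g'^2ds,\qquad w=\frac{m_0}m-1,\qquad E=\int\chi_0'(\varepsilon s)\Big[\tfrac12(1+|p|^2)U_s^2-W(U)\Big]ds.$$
Then
$$w=-m_0^{-1}(1+w)\int\chi\,(2g'\varphi_s+\varphi_s^2)\,ds. \tag{4.4}$$
Multiply (4.2) by $\chi U_s/\varepsilon$ and integrate in $s$. The terms with a factor $1/\varepsilon$ are $\chi$ times an exact $s$-derivative, so integration by parts removes that factor:
$$mq=p\cdot\nabla m+E+\varepsilon\int\chi U_s\,\Box\varphi\,ds. \tag{4.5}$$
Divide by $m$ and take the gradient. In the last term, keep each new derivative together with the factor $\varepsilon$:
$$m_0\Box p=\nabla\big[(1+w)(p\cdot\nabla m+E)\big]+\varepsilon\nabla w\int\chi U_s\Box\varphi\,ds+(1+w)\int\chi\big[(\varepsilon\nabla\varphi_s)\Box\varphi+U_s\Box(\varepsilon\nabla\varphi)\big]ds. \tag{4.6}$$
Here we substitute $\varepsilon\nabla w=-2m_0^{-1}(1+w)^2\int\chi U_s\,(\varepsilon\nabla\varphi_s)\,ds$.

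Our unknown is
$$J=(\mathbf j\varphi,\lambda,w,p),\qquad\mathbf j\varphi=(\varphi,\ \varphi_s,\ \varphi_{ss},\ \varepsilon\nabla\varphi,\ \varepsilon\nabla\varphi_s,\ \varepsilon^2\nabla^2\varphi,\ \varepsilon^2\varphi_t).$$
Call any smooth tuple of this form *admissible* if $\varphi|_{s=s_0}=0$. No equation is required. Admissibility is preserved by $\partial^\beta$.

Fix $\kappa\in C_c^\infty(s_0-1,s_0+1)$ equal to $1$ near $s_0$. For $\frac12\le r\le1$ let $I_r=(-r/\varepsilon,r/\varepsilon)$, and measure functions of $s$ by the Hilbert norm
$$|F|_r^2=\|F\|^2_{L^2(I_r)}+\|\kappa F_s\|^2_{L^2}.$$
The second term makes evaluation at $s_0$ bounded. We extend this norm to tuples, using absolute values for entries that are functions of $(y,t)$ alone. Note that $|J|_r$ controls $\|\varphi\|_{H^1(I_r)}$, and hence $\sup_{I_r}|\varphi|$. For even $k$ put
$$\|J\|_{k,r}=\sum_{|\beta|\le k}\Big(\int_{Q_r}|\partial^\beta J|_r^2\Big)^{1/2},\qquad\|J\|_{\infty,r}=\sup_{Q_r}|J|_r.$$
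By (4.1), $\|J\|_{\infty,1}\le C\eta$.

Both $m-m_0$ and $E$ are polynomials in $J$ without constant term, since $g'^2=2W(g)$. Moving the linear terms of (4.3), (4.4) and (4.6) to the left therefore gives
$$\mathcal LJ=\mathcal N(J),\qquad\mathcal LJ=\big((\varepsilon^2\Box+L)\varphi-\lambda g',\ \ w-\ell_0(\mathbf j\varphi),\ \ \Box p-\ell_2(\mathbf j\varphi)\big). \tag{4.7}$$
The displayed formulas show the following:

- $\mathcal L$ and $\mathcal N$ commute with translations in $(y,t)$.
- The maps $\ell_i$ are linear, and $|\ell_i(\mathbf j\varphi)|\le C\sum_{|\gamma|\le i}|\partial^\gamma\mathbf j\varphi|_r$.
- Each component of $\mathcal N$ is a finite sum of terms $B(\partial^{\gamma_1}J,\dots,\partial^{\gamma_d}J)$ with $2\le d\le d_0$. Each $B$ is multilinear and bounded for $|\cdot|_r$, uniformly in $\varepsilon$ and $r$.
- In the first two components all $\gamma_i$ vanish. In the third, $\sum|\gamma_i|\le2$.

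For triples put $[F]_{k,r}=\|F_1\|_{k,r}+\|F_2\|_{k,r}+\|F_3\|_{k-2,r}$.

### 4.2. The linear estimate

**Lemma 4.1.** Let $k\ge2$ be even, let $\sigma\in(0,1)$, and let $\varepsilon$ be small depending on $k$ and $\sigma$. For admissible $J$ and $\frac12\le r<r+\rho\le1$,
$$\|J\|_{k,r}\le C[\mathcal LJ]_{k,r+\rho}+\sigma\|J\|_{k,r+\rho}+C_\sigma\rho^{-2}\|J\|_{k-2,r+\rho}.$$

*Proof. Step 1: a global estimate.* Let $\varphi$ and $\lambda$ be compactly supported in $\{t\le0\}$, not necessarily vanishing at $t=0$, with $\varphi|_{s_0}=0$. Put $F=(\varepsilon^2\Box+L)\varphi-\lambda g'$. We claim
$$\|\mathbf j\varphi\|+\|\lambda\|\le C\|F\|, \tag{4.8}$$
where $\|\cdot\|$ is the whole-space version of $\|\cdot\|_{0,r}$.

The operator $L=-\partial_s^2+4-6\operatorname{sech}^2s$ has spectrum $\{0,3\}\cup[4,\infty)$ and kernel $\mathbb Rg'$. Let $\Pi$ be the $L^2(ds)$ projection onto $g'^\perp$ and put $\psi=\Pi\varphi$. Then $(\varepsilon^2\Box+L)\psi=\Pi F$. Square this equation and integrate by parts. The boundary terms at $t=0$ are nonnegative, so
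$$\|\varepsilon^2\psi_t\|_{L^2}^2+\|\varepsilon^2\nabla^2\psi\|_{L^2}^2+\|L\psi\|_{L^2}^2+2\varepsilon^2\langle L\nabla\psi,\nabla\psi\rangle\le\|F\|_{L^2}^2.$$
By the spectral gap, this bounds $\mathbf j\psi$ in $L^2$.

Next, $(\varepsilon^2\Box-\partial_s^2+1)(\kappa\psi_s)$ equals $\kappa\partial_s\Pi F$ plus bounded multiples of $\psi,\psi_s,\psi_{ss}$. The same computation bounds $\mathbf j(\kappa\psi_s)$ in $L^2$. Thus $\|\mathbf j\psi\|\le C\|F\|$. Finally,
$$\varphi=\psi-\psi|_{s_0}\,g'/g'(s_0).$$
This bounds $\mathbf j\varphi$, and the equation then bounds $\lambda$.

*Step 2: localization.* Let $\zeta(y,t)$ be a cutoff between $Q_r$ and $Q_{r+\rho}$. Let $\omega(s)$ be a cutoff between $I_r$ and $I_{r+\rho}$, with $|\omega^{(l)}|\le C(\varepsilon/\rho)^l$. Note that $\omega=1$ on $\operatorname{spt}\kappa$. For $|\beta|\le k$ put $\tilde\varphi=\partial^\beta\varphi$, and apply (4.8) to the pair $\zeta\omega\tilde\varphi$, $\zeta\partial^\beta\lambda$.

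Two errors arise. The first is $\zeta(1-\omega)g'\partial^\beta\lambda$, whose norm is at most $Ce^{-c/\varepsilon}\|J\|_{k,r+\rho}$. The second is the commutator with $\zeta\omega$. In the norm $\|\cdot\|_{0,r+\rho}$ it is at most
$$C\frac\varepsilon\rho\big(\|\varepsilon\nabla\tilde\varphi\|+\|\tilde\varphi_s\|_{L^2}\big)+C\frac{\varepsilon^2}{\rho^2}\|\tilde\varphi\|\le\sigma\big(\|\varepsilon^2\nabla^2\tilde\varphi\|+\|\tilde\varphi_{ss}\|_{L^2}\big)+C_\sigma\frac{\varepsilon^2}{\rho^2}\|\tilde\varphi\|,$$
by interpolation in $y$ and in $s$. Since $\varphi$, $\varepsilon\nabla\varphi$, $\varepsilon^2\nabla^2\varphi$ and $\varepsilon^2\varphi_t$ are entries of $J$, we have
$$\varepsilon^2\|\varphi\|_{k,r+\rho}\le C\|J\|_{k-2,r+\rho}.$$
This proves the lemma for the entries $\mathbf j\varphi$ and $\lambda$.

*Step 3: the entries $w$ and $p$.* Use Step 2 between the radii $r+\rho/2$ and $r+\rho$. It bounds $\|\ell_0(\mathbf j\varphi)\|_{k,r+\rho/2}$ and $\|\ell_2(\mathbf j\varphi)\|_{k-2,r+\rho/2}$. The bound for $w$ follows at once.

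For $p$, apply the $L^2$ estimate for $\Box$ to $\zeta\partial^\beta p$, where $|\beta|\le k-2$ and $\zeta$ is now a cutoff between $Q_r$ and $Q_{r+\rho/2}$. By interpolation, the commutator is at most $\sigma\|p\|_{k,r+\rho}+C_\sigma\rho^{-2}\|p\|_{k-2,r+\rho}$. Renaming $\sigma$ completes the proof. ∎

### 4.3. Product estimates

Let $k\ge2n+2$ be even, so that $\|J\|_{\infty,r}\le C\|J\|_{k,r}$. We use the parabolic Gagliardo–Nirenberg inequality
$$\big\||\partial^\beta J|_r\big\|_{L^{2k/|\beta|}(Q_r)}\le C\|J\|_{\infty,r}^{1-|\beta|/k}\|J\|_{k,r}^{|\beta|/k}\qquad(|\beta|\le k). \tag{4.9}$$
It follows by extending $J$ by reflection and applying the usual integration-by-parts argument, first in $t$ and then in $y$. That argument works for functions with values in any Hilbert space, so $C$ is independent of $\varepsilon$.

Write $\mathcal N(J)=\sum_{d=2}^{d_0}\mathcal N_d(J,\dots,J)$ with $\mathcal N_d$ multilinear. Hölder's inequality and (4.9) give
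$$[\mathcal N(J)]_{k,r}\le C\eta\|J\|_{k,r} \tag{4.10}$$
for our solution $J$. For arbitrary admissible $J_i$ they give
$$[\mathcal N_d(J_1,\dots,J_d)]_{k,r}\le C\prod_i\|J_i\|_{k,r}. \tag{4.11}$$

### 4.4. Estimates of all orders

By (4.9), $\|J\|_{k-2,r}\le C\eta^{2/k}\|J\|_{k,r}^{1-2/k}$. Combine this with Lemma 4.1, (4.10) and Young's inequality. For small $\eta$ we obtain
$$\|J\|_{k,r}\le\tfrac12\|J\|_{k,r+\rho}+C\rho^{-k}\eta.$$
The norms are finite, since $u$ is smooth. Iterating over radii whose gaps decrease geometrically with ratio close to $1$ gives $\|J\|_{k,3/4}\le C\eta$. We use this once, for $k=2n+4$.

From now on fix $k=2n+2$, and define the finite numbers
$$a_j=\frac1{j!}\max_{|\beta|=j}\ \sup_{1/2\le r<3/4}\big(\tfrac34-r\big)^j\|\partial^\beta J\|_{k,r}.$$
We have just shown that $a_0+a_1\le C_1\eta$.

For $|\beta|=j\ge2$, apply Lemma 4.1 to $\partial^\beta J$ with $\rho=(\frac34-r)/(j+1)$ and $\sigma=\frac16$. We use three facts:

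- $(\frac34-r)^j\le3(\frac34-r-\rho)^j$.
- $\|\partial^\beta J\|_{k-2,r+\rho}\le\|\partial^\gamma J\|_{k,r+\rho}$ for some $\gamma$ with $|\gamma|=j-2$.
- In Leibniz's formula for $\partial^\beta\mathcal N_d(J,\dots,J)$, the coefficients of the terms with orders $j_1,\dots,j_d$ add up to at most $j!/(j_1!\cdots j_d!)$. This holds because $\sum x_i^2$ is dominated coefficientwise by $(\sum x_i)^2$.

With (4.11), after absorbing the term $3\sigma a_j$, we get
$$a_j\le C_2\sum_{d=2}^{d_0}\ \sum_{j_1+\dots+j_d=j}a_{j_1}\cdots a_{j_d}+C_2a_{j-2},$$
where $C_2$ is independent of $j$. Hence $Y_N(x)=\sum_{j\le N}a_jx^j$ satisfies
$$Y_N\le C_1\eta+C_2\sum_{d=2}^{d_0}Y_N^d+C_2x^2Y_N\qquad(0\le x\le1).$$

Choose $x_0\in(0,1]$ with $C_2x_0^2\le\frac14$. Choose $\eta$ so small that $C_2\sum_d(4C_1\eta)^{d-1}\le\frac14$. Then $Y_N$ cannot take the value $4C_1\eta$ on $[0,x_0]$. Since $Y_N(0)\le C_1\eta$, continuity gives $Y_N(x_0)\le4C_1\eta$ for all $N$. Therefore
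$$\|\partial^\beta J\|_{\infty,1/2}\le C^{|\beta|+1}|\beta|!\qquad\text{for every }\beta. \tag{4.12}$$

Bounds of this form are preserved by products and by differentiation. They hold for $\nabla f=p$, hence for $q$ by (4.5), and hence for $f_t=\operatorname{div}p+q$. Scaling back gives (1.2). Theorem A is proved. ∎

## 5. Proof of Theorem B

We keep the setting of Section 4, with $s_0=0$. By (4.12), all $\partial^\beta\varphi$ and $\partial^\beta\varphi_s$ are bounded on $Q_{1/2}\times I_{1/2}$. Solving (4.2) for $U_{ss}$ and inducting on $l$ bounds every $\partial^\beta\partial_s^l\varphi$. Interpolation with (4.1) then gives
$$|\partial^\beta\partial_s^l\varphi|\le C_{\beta,l}\,e^{-c|s|/2}. \tag{5.1}$$

**Normal coordinates.** Parametrize $\Gamma_t$ near the origin by $\mathbf x(y,t)$, with $\mathbf x(y,0)=(y,f(y,0))$ and $\partial_t\mathbf x=V\nu$. By Theorem A, all derivatives of $\mathbf x$ are uniformly bounded on a fixed cylinder. For $|\varepsilon s|\le c'$ put
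$$v(y,s,t)=u(\mathbf x+\varepsilon s\nu,t)-g(s),$$
and now let $\lambda=\varepsilon(V+H)$. We write $F=O(\varepsilon^a)$ if
$$|\partial^\beta\partial_s^lF|\le C_{\beta,l,M}\,\varepsilon^a(1+|s|)^{-M}\qquad\text{for all }\beta,l,M.$$
For functions of $(y,t)$ alone we omit the last factor.

At the point $\mathbf x+\varepsilon s\nu$, the stretched variable of Section 4 equals $s\,b(y,\varepsilon s,t)$. Here $b$ has uniformly bounded derivatives and $|b-1|\le C(\eta^2+\varepsilon|s|)$. So (5.1) gives $v=O(1)$, and (4.1) gives $\sup|v|\le C(\eta+\varepsilon)$.

Let $H_d$ and $\Delta_d$ be the mean curvature and the Laplacian of the parallel hypersurface at signed distance $d$. Thus
$$H_d=H-d|A|^2+d^2\operatorname{tr}A^3-\cdots.$$
With $\nabla$ now the connection of $\Gamma_t$, put
$$\mathcal T_d=\partial_t+d\,\langle(I+dA)^{-1}\nabla V,\nabla\rangle-\Delta_d.$$
Since $\partial_t\nu=-\nabla V$, equation (1.1) becomes
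$$Lv-\lambda g'=\mathcal R:=\lambda v_s+\varepsilon(H_{\varepsilon s}-H)(g'+v_s)-\varepsilon^2\mathcal T_{\varepsilon s}v-6gv^2-2v^3,\qquad v|_{s=0}=0. \tag{5.2}$$

**The ordinary differential equation.** For a Schwartz function $F$, the problem $Lv-\lambda g'=F$, $v(0)=0$, has the unique decaying solution
$$\lambda=-\frac1\alpha\int Fg',\qquad v(s)=-g'(s)\int_0^s\frac1{g'(a)^2}\Big(\int_{-\infty}^a(F+\lambda g')g'\Big)da. \tag{5.3}$$
The solution map is continuous on Schwartz space, and from $L^2$ to $H^2\times\mathbb R$. It preserves parity, and $\lambda=0$ when $F$ is odd.

We apply (5.3) to (5.2) after cutting off $v$ at $|s|\sim c'/\varepsilon$. Since $v=O(1)$, the cutoff errors are $O(\varepsilon^M)$ for every $M$. Consequently
$$\mathcal R=O(\varepsilon^a)\quad\Longrightarrow\quad v,\lambda=O(\varepsilon^a). \tag{5.4}$$

**The first estimate.** We know that $\lambda=O(\varepsilon)$, so $\mathcal R+6gv^2+2v^3=O(\varepsilon)$. Since $\sup|v|$ is small, the $L^2$ estimate gives $\|v\|_{H^2(ds)}\le C\varepsilon$ at each $(y,t)$. Interpolation with $v=O(1)$ gives $v=O(\varepsilon^{3/4})$. Hence $\mathcal R=O(\varepsilon^{3/2})$. Applying (5.4) gives $v,\lambda=O(\varepsilon^{3/2})$, so $\mathcal R=O(\varepsilon^2)$. Applying it again gives $v,\lambda=O(\varepsilon^2)$.

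**Induction.** We claim that for every $N\ge1$,
$$v=\sum_{j=2}^N\varepsilon^jv_j+O(\varepsilon^{N+1}),\qquad\lambda=\sum_{j=2}^N\varepsilon^j\lambda_j+O(\varepsilon^{N+1}).$$
Here $v_j$ has the form stated in Theorem B and has parity $(-1)^{j+1}$ in $s$. The $\lambda_j$ are curvature invariants and vanish for even $j$. The case $N=1$ has just been proved.

Assume the claim for $N$. Then $V=-H+\lambda/\varepsilon$ has an expansion in curvature invariants and even powers of $\varepsilon$, with error $O(\varepsilon^N)$. The metric of $\Gamma_t$ has time derivative $2VA$, and the shape operator satisfies $\partial_tA=-\nabla^2V-VA^2$. So the time derivative of any curvature invariant has an expansion of the same kind.

Insert these expansions in $\mathcal R$, together with the Taylor expansions of $H_d$ and $\mathcal T_d$ in $d=\varepsilon s$. Each occurrence of $v$ or $\lambda$ in $\mathcal R$ comes with a further factor of order $\varepsilon^2$. Therefore
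$$\mathcal R=\sum_{j=2}^{N+1}\varepsilon^j\mathcal R_j+O(\varepsilon^{N+2}).$$
Each $\mathcal R_j$ is a finite sum of curvature invariants times Schwartz functions, determined universally by the $v_i$ and $\lambda_i$ with $i<j$. The expression $\mathcal R$ changes sign under
$$(\varepsilon,s,v,\lambda)\mapsto(-\varepsilon,-s,-v,-\lambda),$$
so $\mathcal R_j$ has parity $(-1)^{j+1}$. Now (5.3) proves the claim for $N+1$.

This proves the expansions, with $F_j=\lambda_{2j+1}$. The first two coefficients of $\mathcal R$ are
$$\mathcal R_2=-|A|^2sg',\qquad\mathcal R_3=(\operatorname{tr}A^3)\,s^2g'.$$
Since $\int s^2\operatorname{sech}^4s\,ds=(\pi^2-6)/9$ and $\alpha=4/3$, formula (5.3) gives $\lambda_3=-\frac{\pi^2-6}{12}\operatorname{tr}A^3$. This is (1.3). ∎

## 6. Consequences and sharpness

**Proof of Corollary C.** Fix a compact set. We claim there is $r>0$ such that, for large $j$, Theorem A applies after rescaling to $P_r(X)$, for every nodal point $X$ in the set.

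In case 1, alternative (b) holds for small $r$. In case 2, alternative (a) holds for small $r$ and large $j$. In case 3, the Gaussian integrals of $\Sigma_t$ at small scales are at most $1+o(1)$, locally uniformly. So (2.4) holds for large $j$, with $t_1$ chosen from a fixed finite set of times. Lemma 2.2 then gives (c), and with it the entropy bound.

In particular the normal velocity is locally bounded. Follow the normal trajectory from any nodal point forward for a short fixed time, or until $T_1$. The cylinder given by Theorem A at the endpoint contains a relative neighborhood of the starting point of uniform size. The Arzelà–Ascoli theorem gives smooth convergence with multiplicity one, and (1.3) gives $V=-H$ in the limit. ∎

**Generic initial data.** Consider (1.1) with Neumann conditions in a smooth bounded domain $\Omega$. Let the datum $u_0\in C^2(\overline\Omega)$ be independent of $\varepsilon$. Assume it is negative inside and positive outside a smooth closed hypersurface $\Sigma_0\Subset\Omega$, with $\nabla u_0\ne0$ on $\Sigma_0$. Suppose the mean curvature flow $\Sigma_t\Subset\Omega$ is smooth on $[0,T]$.

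By [AHM, Theorem 1.3], for $C\varepsilon^2|\log\varepsilon|\le t\le T$ the solution is within $1/8$ of $\pm1$ on the respective sides of the $C\varepsilon$-neighborhood of $\Sigma_t$. Lemma 2.1(ii) then gives
$$e\le C\varepsilon^{-1}\exp\big(-c\operatorname{dist}(x,\Sigma_t)/\varepsilon\big)$$
locally in $\Omega\times(0,T]$. By Lemma 3.4, every blow-up at scale $\varepsilon$ about a point of $\Sigma_t$ is a planar heteroclinic parallel to $\Sigma_t$. So the energy on each normal segment tends to $\alpha$, and case 3 of Corollary C applies.

Hence the profile, measured from its own nodal set, has the expansion of Theorem B to all orders, locally uniformly for $0<t\le T$. For the standard potential without forcing, this extends the leading-order result [AM, Theorem 2.1(ii)] to all orders at positive times.

**The rate and the factorial are sharp.** Apply the preceding paragraph to a shrinking sphere of radius $R(t)$. Then
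$$\varepsilon^{-2}(V+H)\to-\frac{(\pi^2-6)\,n}{12R(t)^3}\ne0.$$
Moreover, the graph function of a sphere is not entire, and the limit inherits (1.2). So $|\beta|!$ cannot be replaced by $(|\beta|!)^\gamma$ with $\gamma<1$.

**The condition $\delta>0$ is necessary.** Let $v(z,t)$ solve the one-dimensional equation with $\varepsilon=1$ and $v(z,0)=g(|z|-D)$, where $D$ is large. The datum has energy less than $2\alpha$. It is a maximum of two stationary solutions, hence a subsolution. So $v$ increases in time, and its limit is $1$, because there is no homoclinic stationary solution. Also $v$ is even, and its zeros lie in $|z|\le D$. Let $T$ be the first time at which $v(0,T)=0$.

We bound $T$ by the energy argument of Bronsard–Kohn [BK]. As long as $v\le-3/4$ on $|z|\le D-2$, we have $v_{zz}\ge2(1+v)$ there, so $1+v(0,t)\le Ce^{-D}$. The energy is then at least $2\alpha-Ce^{-2D}$, which gives
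$$\|v(t)-v(0)\|_{L^2}^2\le Cte^{-2D}.$$
Since $v$ is uniformly Lipschitz in $z$, reaching $-3/4$ on this interval requires a definite change in $L^2$. Hence $T\ge ce^{2D}$.

Put $\varepsilon=T^{-1/2}$ and $u(x,t)=v(z/\varepsilon,T+t/\varepsilon^2)$. In $P_1$ this solution has entropy less than $2\alpha$ and satisfies (a) with $\eta=\varepsilon D\to0$. Yet $u(0,0)=0$, $\nabla u(0,0)=0$, and the nodal set has at least two sheets for $t<0$. So Theorem A fails if $\operatorname{Ent}\le2\alpha-\delta$ is replaced by $\operatorname{Ent}<2\alpha$.
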